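# Kim's conjecture for elliptic curves without complex multiplication and class groups of division fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim's conjecture predicts that the non-abelian Chabauty sets of a punctured elliptic curve shrink to its set of integral points. We study it for curves of any rank without complex multiplication. Assuming the $p$-adic Schanuel conjecture, a proof of which has recently been announced, we reduce it to a condition on the unramified Iwasawa module of the $p$-division tower. In rank $0$, an extra point can survive at every level only if this module has submodules of codimension exactly two in at least half of its eigenspaces. This gives a finite sufficient condition for the conjecture in terms of the field $\mathbb Q(E[p])$. We do not remove the Iwasawa-theoretic condition.

## 1. Introduction

Throughout, $E/\mathbb Q$ is an elliptic curve with origin $O$ and good reduction at an odd prime $p$. We write $\mathcal X$ for its minimal regular model with the zero section removed. Kim's method [Kim05] produces sets
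$$\mathcal X(\mathbb Z_p)\supset\mathcal X(\mathbb Z_p)_1\supset\mathcal X(\mathbb Z_p)_2\supset\cdots\supset\mathcal X(\mathbb Z),$$
whose intersection we denote by $\mathcal X(\mathbb Z_p)_\infty$.

**Conjecture 1.1** (Kim, [BDKW, §3.1]). *For all large $n$, we have $\mathcal X(\mathbb Z_p)_n=\mathcal X(\mathbb Z)$.*

In the rank $0$ examples of [BDKW], level $2$ was always enough. Bianchi [Bia] then found infinitely many rank $0$ curves for which it is not, and one for which it fails at every good prime. Balakrishnan–Bianchi–Dogra [BBD] have since verified further instances at level $3$.

Finiteness of the Chabauty–Kim sets is better understood. Iwasawa theory gives it in CM situations [Kim10, CK] and, by recent work of Zehavi [Zeh], for all pointed projective curves of genus at least two over $\mathbb Q$. These results do not identify the points of the sets, and leave open the following.

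**Question 1.2.** Can a point outside $\mathcal X(\mathbb Z)$ survive at every level? What would this imply about the arithmetic of $E$?

To exclude a point at a given level $n\ge3$, one must show that some expression in $p$-adic elliptic polylogarithms is non-zero. We use all levels at once to replace these by ordinary logarithms. Normalise $\log$ by $\log p=0$, and consider the $p$-adic Schanuel conjecture:

> **(S)** If $x_1,\dots,x_n\in\overline{\mathbb Q}_p^\times$ have $\mathbb Q$-linearly independent logarithms, then $\mathbb Q(x_1,\dots,x_n,\log x_1,\dots,\log x_n)$ has transcendence degree at least $n$.

Let **(S$_0$)** be the special case in which the $x_i$ are algebraic. Proofs of (S$_0$) and (S) have been announced in [OAI1, Theorem 1.1] and [OAI2, Theorem A]. We have not checked them, and keep both statements as explicit hypotheses.

Let $K=\mathbb Q(p^{-\infty}E(\mathbb Q))$, which contains $E[p^\infty]$. Put $G=\operatorname{Gal}(K/\mathbb Q)$ and $\Lambda=\mathbb Z_p[[G]][1/p]$. Consider the maximal abelian pro-$p$ extension of $K$ in which all finite places split completely, and let $X$ be its Galois group over $K$, tensored with $\mathbb Q_p$. This is a finitely generated torsion $\Lambda$-module [CS, §§2–3]. For a finitely generated $\Lambda$-module $M$, set
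$$\mathrm E^b(M)=\operatorname{Ext}^b_\Lambda(M,\Lambda),\qquad \dim M=\dim G-\min\{b:\mathrm E^b(M)\ne0\}.$$

*From now on, $E$ has no complex multiplication and the $p$-primary part of its Tate–Shafarevich group is finite.*

In rank $0$, the group $G$ is open in $\mathrm{GL}_2(\mathbb Z_p)$, and $\dim X\le3$. Let $\Delta$ be the group of scalars of finite order in $G$. Call a character $\omega$ of $\Delta$ *regular* if the eigenspace $X^\omega$ has no submodule of dimension exactly $2$.

**Theorem 1.3.** *Assume* (S$_0$), *and let $E$ have rank $0$. If every character of $\Delta\cap\{\pm1\}$ extends to a regular character of $\Delta$, then Conjecture 1.1 holds.*

For all but finitely many $p$ we have $G=\mathrm{GL}_2(\mathbb Z_p)$. Then $\Delta$ has $p-1$ characters, and the theorem needs only one even and one odd regular character.

Let $H$ be the maximal abelian extension of $\mathbb Q(E[p])$ of exponent $p$ whose completions at finite places are contained in those of $K$. It is a finite extension.

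**Corollary 1.4.** *Assume* (S$_0$), *and let $E$ have rank $0$. Conjecture 1.1 holds in each of the following cases.*

1. *The class groups of the fields $\mathbb Q(E[p^n])$ have bounded $p$-rank.*
2. *We have $G=\mathrm{GL}_2(\mathbb Z_p)$, and some odd character and some non-trivial even character of $\Delta$ do not occur in $\operatorname{Gal}(H/\mathbb Q(E[p]))$.*

In positive rank the points of $\mathcal X(\mathbb Z_p)_\infty$ are not known in advance to be algebraic, and we need the full strength of (S).

**Theorem 1.5.** *Assume* (S), *and let $E$ have any rank. Suppose that*
$$\dim \mathrm E^b(X)\le1\quad\text{for all }b\ge2. \tag{H}$$
*Then $\mathcal X(\mathbb Z_p)_\infty=\mathcal X(\mathbb Z)$. Hence Conjecture 1.1 holds if some $\mathcal X(\mathbb Z_p)_n$ is finite, as is the case in rank at most $1$.*

These results fall short of Conjecture 1.1, even granting (S). We cannot prove the conditions on $X$ in general, and we have not verified them for a particular curve. Remark 5.2 explains why our argument needs some such condition.

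The proofs use only the metabelian quotient of the fundamental group. In Section 2 we show that a point of $\mathcal X(\mathbb Z_p)_\infty$ gives a measure-valued homomorphism on the decomposition groups of $K$. Integrating it against locally constant functions produces values of rational functions on $E$. In Section 4 we show that these values are $p$-adic combinations of global units, and the results of Section 3 then force them to be Galois-equivariant. In Sections 5 and 6 we recover the point from their complex absolute values.

Several ingredients come from earlier work. The measure of §2.2 goes back to Bloch and Nakamura [Nak] and is a form of the elliptic polylogarithm (cf. [Kin]). The use of (S$_0$) to put units in general position is as in Calegari–Mazur [CM]. Lemma 4.1 is a variant of the growth estimates of Harris and Calegari–Emerton [CE]. Non-commutative Iwasawa theory was proposed as a tool for Kim's method in [CK] and applied in [Zeh], where it bounds dimensions of Selmer varieties.

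## 2. From $\mathcal X(\mathbb Z_p)_\infty$ to measures

### 2.1. A metabelian class

Fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and into each $\overline{\mathbb Q}_q$. Let $\Sigma$ consist of $p$ and the bad primes, and let $\Sigma_0$ be the set of bad primes of potentially good reduction. Write $G_\Sigma$ for the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma$, and $G_q$ for the absolute Galois group of $\mathbb Q_q$.

Put $T=T_pE$, $V=T\otimes\mathbb Q_p$ and $r=\operatorname{rank}E(\mathbb Q)$. By the open image theorem and Kummer theory [Ser, Rib], the group $G$ is open in $T^r\rtimes\mathrm{GL}(T)$.

Let $U$ be the $\mathbb Q_p$-unipotent fundamental group of $\mathcal X_{\overline{\mathbb Q}}$ at an integral tangent vector at $O$. Let $U_n$ be its lower central quotients and $j_q$ the local Kummer maps. As in [Bia, §2.2], the Selmer set $\mathrm{Sel}^n$ consists of the classes in $H^1(G_\Sigma,U_n)$ that are crystalline at $p$ and lie in $j_q(\mathcal X(\mathbb Z_q))$ for all $q\ne p$. Then
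$$\mathcal X(\mathbb Z_p)_n=j_p^{-1}(\mathrm{loc}_p\,\mathrm{Sel}^n).$$

Let $W$ and $W_n$ be the maximal metabelian quotients of $U$ and $U_n$. The commutator subgroup $W'$ is freely generated by the loop around $O$ over the ring
$$\mathcal S=\prod_{k\ge0}\operatorname{Sym}^kV.$$
Thus $W'=\mathcal S(1)$, and $v\in V=W/W'$ acts on it by $e^v$ (see [BBD, §2.1]).

For the rest of the paper, fix $z\in\mathcal X(\mathbb Z_p)_\infty$.

**Lemma 2.1.** *There is a cocycle $c\colon G_\Sigma\to W$ whose class at level $2$ lies in $\mathrm{Sel}^2$ and whose restriction to $G_p$ represents $j_p(z)$.*

*Proof.* At level $2$ the sets $j_q(\mathcal X(\mathbb Z_q))$ are finite. We can therefore fix elements $w_q$ of them, for $q\in\Sigma\setminus\{p\}$, such that the following set $Z_n$ is non-empty for all $n\ge2$. It consists of the classes in $H^1(G_\Sigma,W_n)$ with localisation $j_p(z)$ at $p$ and level $2$ localisations $w_q$.

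By [Kim05], $Z_n$ is the set of $\mathbb Q_p$-points of a variety. Its non-empty fibres over $H^1(G_\Sigma,V)$ are affine spaces, since $W_n'$ is a vector group and $V^{G_q}=0$ for all $q$. Hence its image $C_n$ is the set of $\mathbb Q_p$-points of a constructible set.

The Zariski closures of the decreasing sets $C_n$ stabilise. Let $C$ be an irreducible component of the limit. It has a smooth $\mathbb Q_p$-point, and each $C_n$ contains the $\mathbb Q_p$-points of a dense open subset of $C$. By Baire's theorem, some point lies in every $C_n$. The fibres above this point form an inverse system of non-empty finite-dimensional affine spaces, whose limit is non-empty. ∎

Let $\kappa\colon G_\Sigma\to V$ be the image of $c$. Its class lies in $E(\mathbb Q)\otimes\mathbb Q_p$, so $\kappa$ factors through $G$. We let $G$ act on $V$ by
$$g*t=gt+\kappa(g),$$
and on $\mathcal S$ by $g*s=e^{\kappa(g)}g(s)$. With this action, $\mathcal S(1)$ is the commutator subgroup of the twist $W_c$.

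For $q\in\Sigma_0$ we have $H^1(G_q,V)=0$, so $G_q$ has a fixed point $a_q$ in $(V,*)$. By weights, $\mathcal S^{G_q}=\mathbb Q_pe^{a_q}$.

### 2.2. The measure attached to $c$

Put $Y_n=[p^n]^{-1}(z)$ and $T_z=\varprojlim Y_n$, a torsor under $T$. The covers
$$E\setminus Y_n\to E\setminus\{O\},\qquad x\mapsto z-p^nx,$$
pointed at $O$, form the maximal abelian pro-$p$ cover based at $z$. Its set of cusps is $T_z$. We choose the sign of the identification $W/W'=V$ so that $T$ acts on the cusps by translation.

The metabelian pro-$p$ fundamental group at $z$ then has commutator subgroup $\mathbb Z_p[[T_z]](1)$. The Dirac measure at a cusp corresponds to a loop around that cusp.

By Lemma 2.1, a unipotent path gives a $G_p$-isomorphism from the metabelian unipotent group at $z$ to $W_c$. It sends the loop around a cusp $y$ to a conjugate of the loop around $O$, that is, to $e^{\iota(y)}$ for some $\iota(y)\in V$. This defines an embedding
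$$\iota\colon T_z\to(V,*),$$
compatible with translation by $T$ and with the action of $G_p$.

Choose a lattice $T'=p^{-m}T$ containing $\kappa(G)$, $\iota(T_z)$ and all the $a_q$. The map $\delta_t\mapsto e^t$ embeds $\mathcal O=\mathbb Z_p[[T']][1/p]$ as a $\Lambda$-submodule of $\mathcal S$.

Let $F_n$ be the space of functions $T'/p^nT\to\overline{\mathbb Q}$ whose sum over every coset of $T$ is zero. It is a representation of $G$. Through $\iota$, each $f\in F_n$ restricts to a divisor of degree zero on $Y_n$.

A rational divisor $D$ of degree zero on $Y_n$ is the divisor of a unique $\theta_D\in\overline{\mathbb Q}_p(E)^\times\otimes\mathbb Q$ satisfying
$$\prod_{\tau\in E[p^n]}\theta_D(x+\tau)=1. \tag{2.1}$$
Extending $D\mapsto\theta_D(O)$ linearly gives a $G_p$-equivariant map
$$\phi\colon F_n\to\overline{\mathbb Q}_p^\times\otimes\overline{\mathbb Q}.$$

Finally, let $\mathcal H=\ker(G_\Sigma\to G)$. Let $\mathfrak X$ be its maximal abelian pro-$p$ quotient, tensored with $\mathbb Q_p$; this is a finitely generated $\Lambda$-module. Let $\mathfrak Y$ be the submodule generated by the images $\mathfrak Y_q$ of the groups $\ker(G_q\to G)$. Then $\mathfrak X/\mathfrak Y=X$.

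**Proposition 2.2.** *There is a $\Lambda$-homomorphism $\nu\colon\mathfrak Y\to\mathcal O(1)$ such that:*

1. *for $f\in F_n$, the map $h\mapsto\int f\,d\nu(h)$ on $\mathfrak Y_p$ is the Kummer cocycle of $\phi(f)$;*
2. *for $q\in\Sigma_0$, we have $\nu(\mathfrak Y_q)\subset\mathbb Q_p\delta_{a_q}(1)$.*

*Proof.* An automorphism of $W$ that is trivial on $W'$ and on $W/W'$ is conjugation by a unique element of $W'$. Indeed, the Koszul complex gives $H^0(V,\mathcal S)=H^1(V,\mathcal S)=0$. The same holds for the metabelian pro-$p$ group, with $\mathbb Z_p[[T]]$ in place of $\mathcal S$.

Each $h\in\mathcal H$ acts on $W_c$ by such an automorphism. Let $\nu(h)\in\mathcal S(1)$ be the conjugating element. By uniqueness, this defines a $\Lambda$-homomorphism $\nu\colon\mathfrak X\to\mathcal S(1)$. If $h$ comes from $G_p$, it preserves the pro-$p$ group at $z$, so $\nu(h)\in\mathbb Z_p[[\iota(T_z)]](1)$.

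For such an $h$, consider a loop $\gamma$ at $z$. It lifts to a path in $E\setminus Y_n$ from $O$ to some $\tau\in E[p^n]$. The loop $\gamma^{-1}h(\gamma)$ is, up to a universal sign, the difference between $\nu(h)$ and its translate by $\pm\tau$. Its image under $\theta_D$ in $\pi_1(\mathbb G_m)\otimes\mathbb Q_p$ is the value at $h$ of the Kummer cocycle of $\theta_D(\tau)/\theta_D(O)$.

Now average over $\tau$, using (2.1) and $\deg D=0$. This gives (1) up to a sign, which we absorb into $\nu$.

If $q\ne p$, then $K$ contains the unramified $\mathbb Z_p$-extension locally at $q$. So $\mathfrak Y_q$ is generated by tame inertia and is a quotient of $\mathbb Q_p(1)$. It vanishes if $q\notin\Sigma$. It also vanishes if $q$ is potentially multiplicative, since the ramification index of $q$ in $K$ is then divisible by $p^\infty$. For $q\in\Sigma_0$, equivariance puts $\nu(\mathfrak Y_q)$ in $\mathcal S^{G_q}(1)$, which proves (2). In particular $\nu(\mathfrak Y)\subset\mathcal O(1)$. ∎

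## 3. Units in the division tower

Let $G(0)$ be an open normal uniform subgroup of $G$ acting trivially on $T'/pT'$, and put $G(j)=G(0)^{p^j}$. Then $G(n+m)$ acts trivially on $F_n$. Let $N\subset G$ be the kernel of the cyclotomic character.

The letter $\varrho$ will denote an irreducible representation of $G$ over $\overline{\mathbb Q}$ with open kernel. We put
$$\varrho^\vee=\operatorname{Hom}(\varrho,\overline{\mathbb Q}_p(1)).$$
We say that $\varrho$ has *depth at least $j$* if it is non-trivial on $N\cap G(j)$.

### 3.1. Representations of large depth

**Lemma 3.1.** *Let $g\in G$ have non-scalar image in $\mathrm{GL}(V)$. Then $\operatorname{tr}\varrho(g)/\dim\varrho\to0$ as the depth of $\varrho$ tends to infinity.*

*Proof.* In the algebraic group $V^r\rtimes\mathrm{GL}_2$, consider the product of the conjugacy classes of $g$ and $g^{-1}$. It generates a connected normal subgroup of $V^r\rtimes\mathrm{SL}_2$ that surjects onto $\mathrm{SL}_2$, and this subgroup must be all of $V^r\rtimes\mathrm{SL}_2$.

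Hence, for some $k$, the map $G^{2k}\to N$ that multiplies $k$ conjugates of $g$ alternately with $k$ conjugates of $g^{-1}$ is a submersion outside a null set. The image of Haar measure under this map has a density in $L^1(N)$. By Schur's lemma, it acts on $\varrho$ by the scalar $|\operatorname{tr}\varrho(g)/\dim\varrho|^{2k}$.

Approximate the density in $L^1$ by a function invariant under some $N\cap G(j)$. Such a function acts as zero if $\varrho$ has depth at least $j$. ∎

Suppose that $g$ has infinite order in $\mathrm{PGL}(V)$. For fixed $k$, the unitary matrices $\varrho(g),\dots,\varrho(g^k)$ are then asymptotically orthogonal for the normalised trace form. Thus they are linearly independent, and their average has squared Hilbert–Schmidt norm $(1/k+o(1))\dim\varrho$. Since $k$ is arbitrary,
$$\dim\varrho\to\infty,\qquad\dim\varrho^{\,g}=o(\dim\varrho) \tag{3.1}$$
as the depth tends to infinity.

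Given linear forms $e_q$ on $\varrho$ for $q\in\Sigma_0$, possibly zero, let $\mathcal U$ be the space of $G$-equivariant linear maps
$$\epsilon\colon\varrho\to\mathcal O_K[1/\Sigma]^\times\otimes\overline{\mathbb Q}$$
such that $\operatorname{ord}_q\circ\,\epsilon\in\overline{\mathbb Q}\,e_q$ for all $q\in\Sigma_0$.

**Lemma 3.2.** *If $\varrho$ has sufficiently large depth, then:*

1. *$\dim\mathcal U\le\dim\varrho-2$;*
2. *restriction gives an isomorphism $H^1(G_\Sigma,\varrho^\vee)\simeq\operatorname{Hom}_\Lambda(\mathfrak X,\varrho^\vee)$;*
3. *a class in $H^1(G_p,\varrho^\vee)$ is determined by its restriction to $\ker(G_p\to G)$.*

*Proof.* Let $c_\infty$ be complex conjugation. By Dirichlet's unit theorem,
$$\dim\mathcal U\le\dim\varrho^{c_\infty}+\#\Sigma_0+\sum_{q\in\Sigma\setminus\Sigma_0}\dim\varrho^{G_q}.$$
The first term is $(\frac12+o(1))\dim\varrho$ by Lemma 3.1. At $p$ and at potentially multiplicative primes, inertia contains an element of infinite order in $\mathrm{PGL}(V)$. So (1) follows from (3.1).

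By [Laz], we have
$$H^i(G,\varrho^\vee)=\operatorname{Hom}_G\bigl(\varrho,H^i(\operatorname{Lie}G,\overline{\mathbb Q}_p(1))\bigr).$$
This vanishes once $\dim\varrho$ is large. Part (2) follows by inflation–restriction.

Suppose that (3) fails. Then, over some finite extension $k/\mathbb Q_p$ inside the completion of $K$, a non-zero class in $H^1(k,\mathbb Q_p(1))$ dies over that completion. Its restriction to $k(\mu_{p^\infty})$ is a non-zero equivariant homomorphism. Hence $\mathbb Q_p(1)$ is a subquotient of the $G_k$-module $\operatorname{Lie}G$. But $\operatorname{Lie}G$ is an extension of $\operatorname{End}V$ by $V^r$, which are crystalline of weights $0$ and $-1$. This is a contradiction. ∎

### 3.2. Consequences of Schanuel's conjecture

We extend $\log$ and $\operatorname{ord}_p$ linearly to the tensor products below.

**Proposition 3.3.** *Let $\varrho$ be as in Lemma 3.2. Let $k\subset\overline{\mathbb Q}_p$ be an algebraically closed field of transcendence degree $\delta\le1$ over $\mathbb Q$. Suppose that a linear map $\varphi\colon\varrho\to k^\times\otimes\overline{\mathbb Q}$ and an element $\epsilon\in\mathcal U\otimes_{\overline{\mathbb Q}}\overline{\mathbb Q}_p$ have the same composites with $\log$ and with $\operatorname{ord}_p$.*

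1. *If $\delta=0$ and* (S$_0$) *holds, then $\epsilon=\varphi\in\mathcal U$.*
2. *If $\delta=1$ and* (S) *holds, then the image of $\varphi$ in $(k^\times/\overline{\mathbb Q}^\times)\otimes\overline{\mathbb Q}$ has dimension at most $1$.*

*Proof.* Put $A=(k^\times/p^{\mathbb Z})\otimes\overline{\mathbb Q}$. The logarithms of any $n$ linearly independent elements of $A$ generate a field of transcendence degree at least $n-\delta$. To see this, extend the elements to a basis of a subspace defined over $\mathbb Q$, and apply the hypothesis to a rational basis of that subspace.

Choose bases $f_1,\dots,f_d$ of $\varrho$ and $\epsilon_1,\dots,\epsilon_u$ of $\mathcal U$, so that $u\le d-2$. As $\varrho$ is irreducible and non-trivial, the $du$ elements $\epsilon_i(f_j)$ are linearly independent in $A$. Let $A_0$ be their span. Their logarithms $x_{ji}$ are algebraically independent by (S$_0$). Writing $\epsilon=\sum\lambda_i\epsilon_i$, we have
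$$\log\varphi(f_j)=\sum_ix_{ji}\lambda_i\qquad(1\le j\le d). \tag{3.2}$$

Let $s$ be the rank of $\varphi$ modulo $A_0$. Choose the basis so that $\varphi(f_j)\in A_0$ for $j\le d-s$. By the first paragraph, the $\lambda_i$ generate a field of transcendence degree at least $s-\delta$ over $\overline{\mathbb Q}(x)$.

On the other hand, the first $d-s$ equations (3.2) are defined over $\overline{\mathbb Q}(x)$ and have maximal rank. So this transcendence degree is at most
$$\max(0,u-d+s)\le\max(0,s-2).$$
It follows that $s\le\delta$, which proves (2).

If $\delta=0$, then $s=0$, and the left sides of (3.2) are linear forms in the $x_{ji}$. By Cramer's rule, each $\lambda_i$ is a homogeneous rational function of degree $0$ whose denominator divides every $u\times u$ minor of the generic matrix $(x_{ji})$. Distinct minors are coprime, so $\lambda_i\in\overline{\mathbb Q}$. Thus $\varphi$ and $\epsilon$ agree in $A$. They also have the same valuation at $p$, so they are equal. ∎

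Kummer theory identifies $H^1(G_\Sigma,\varrho^\vee)$ with the space of equivariant maps from $\varrho$ to $\mathcal O_K[1/\Sigma]^\times\otimes\overline{\mathbb Q}_p$. For $q\in\Sigma_0$, inertia has finite image in $G$. Therefore $\operatorname{ord}_q\circ\,\epsilon$ can be read off from the restriction of a class $\epsilon$ to $\mathfrak Y_q$.

**Corollary 3.4.** *Assume* (S$_0$). *Then $\operatorname{Hom}_\Lambda(X,\varrho^\vee)=0$ for all $\varrho$ of sufficiently large depth.*

*Proof.* By Lemma 3.2, such a homomorphism is an element of $\mathcal U\otimes\overline{\mathbb Q}_p$, formed with all $e_q=0$, and its localisation at $p$ vanishes. Apply Proposition 3.3(1) with $\varphi=0$. ∎

## 4. The unramified Iwasawa module

In this section we assume (S$_0$). Let $X^\circ$ be a direct summand of the $\Lambda$-module $X$ that satisfies (H).

### 4.1. A vanishing theorem

**Lemma 4.1.** *For $i\ge2$, we have*
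$$\dim_{\mathbb Q_p}\operatorname{Ext}^i_{G(n)}(X^\circ,\mathbb Q_p(1))=O(p^n).$$

*Proof.* The modules $\mathrm E^b(X^\circ)$ are unchanged on passing to an open subgroup. A finite free resolution of $X^\circ$ gives a spectral sequence, which bounds the dimension in question by
$$\sum_{b\ge i}\dim_{\mathbb Q_p}H_{b-i}\bigl(G(n),\mathrm E^b(X^\circ)(1)\bigr).$$
Let $M$ be the reduction modulo $p$ of a finitely generated lattice in $\mathrm E^b(X^\circ)(1)$, where $b\ge2$. It suffices to bound $H_a(G(n),M)$ for each $a$.

The graded ring of $\mathbb F_p[[G(0)]]$ is a polynomial ring $R=\mathbb F_p[x_1,\dots,x_e]$, and that of $\mathbb F_p[G(0)/G(n)]$ is $R/(x_1^{p^n},\dots,x_e^{p^n})$. By (H), the module $\operatorname{gr}M$ has Krull dimension at most $1$ (see [Ven]). The length of $H_a(G(n),M)$ is at most that of the Koszul homology of $\operatorname{gr}M$ with respect to the $x_j^{p^n}$.

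By dévissage we may replace $\operatorname{gr}M$ by a graded domain $R/\mathfrak p$ of dimension at most $1$. In dimension $0$ the homology is bounded. In dimension $1$, some $x_j$ is a non-zero-divisor, and the quotient by $x_j^{p^n}$ has length $O(p^n)$. The same bound follows for the homology. ∎

Define the *size* of $\varrho$ to be the least dimension of a $\mathbb Q_p$-representation of $G$ that contains $\varrho$ after extension of scalars.

**Proposition 4.2.** *There is a constant $C$ with the following property. If $\varrho$ has sufficiently large depth, is trivial on $G(n)$, and has size greater than $Cp^n$, then*
$$\operatorname{Ext}^1_\Lambda(X^\circ,\varrho^\vee)=0.$$

*Proof.* By Shapiro's lemma, $\operatorname{Ext}^i_{G(0)}(X^\circ,\varrho^\vee)$ is the direct sum of the groups $\operatorname{Ext}^i_\Lambda(X^\circ,\varrho'^\vee)$, where $\varrho'$ runs over the constituents of $\varrho\otimes\overline{\mathbb Q}[G/G(0)]$. One of these is $\varrho$. Each has the same depth as $\varrho$ and is trivial on $G(n)$. Its size is at least that of $\varrho$ divided by $[G:G(0)]$.

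The groups with $i=0$ vanish by Corollary 3.4. For $i\ge2$, we have
$$\operatorname{Ext}^i_\Lambda(X^\circ,\varrho'^\vee)=\operatorname{Hom}_{G/G(n)}\bigl(\varrho',\operatorname{Ext}^i_{G(n)}(X^\circ,\mathbb Q_p(1))\otimes\overline{\mathbb Q}_p\bigr).$$
This vanishes by Lemma 4.1 if $C$ is large enough.

Finally, $X^\circ$ is torsion. The ranks in a finite free resolution over $\mathbb Z_p[[G(0)]][1/p]$ therefore have alternating sum zero, and
$$\sum_i(-1)^i\dim\operatorname{Ext}^i_{G(0)}(X^\circ,\varrho^\vee)=0.$$
Hence the group with $i=1$ vanishes as well. ∎

### 4.2. Galois equivariance

**Proposition 4.3.** *Let $\varrho\subset F_n$ have sufficiently large depth, and suppose that $\operatorname{Ext}^1_\Lambda(X,\varrho^\vee)=0$.*

1. *If $z$ is algebraic, then $\phi|_\varrho$ is equivariant for $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$.*
2. *If $z$ is transcendental and* (S) *holds, then the restrictions to $Y_n$ of the functions in $\varrho$ span a space of dimension at most $1$.*

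*Proof.* Integration gives a $\Lambda$-homomorphism $\mathcal O(1)\to\varrho^\vee$. By hypothesis, its composite with $\nu$ extends from $\mathfrak Y$ to $\mathfrak X$. By Lemma 3.2(2), the extension is a class $\epsilon\in H^1(G_\Sigma,\varrho^\vee)$.

Proposition 2.2(2) shows that $\epsilon\in\mathcal U\otimes\overline{\mathbb Q}_p$, where $e_q$ is evaluation at $a_q$. Proposition 2.2(1) and Lemma 3.2(3) show that $\mathrm{loc}_p\,\epsilon$ is the Kummer class of $\phi|_\varrho$. So Proposition 3.3 applies with $\varphi=\phi|_\varrho$ and $k=\overline{\mathbb Q(z)}$. This gives (1).

For (2), fix $y\in Y_n$. Every divisor $D$ on $Y_n$ is the translate by $y$ of a divisor $D_0$ on $E[p^n]$, and $\theta_D(O)=\theta_{D_0}(-y)$. The function $\theta_{D_0}$ is defined over $\overline{\mathbb Q}$, while $y$ is a generic point of $E_{\overline{\mathbb Q}}$. Thus $D\mapsto\theta_D(O)$ is injective modulo $\overline{\mathbb Q}^\times$, and Proposition 3.3(2) gives the claim. ∎

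We now restate (1) in archimedean terms. Write $E(\mathbb C)=\mathbb C/\Gamma$, so that $T=\Gamma\otimes\mathbb Z_p$. Let $\mathbf g$ be the translation-invariant Green function. It is even, continuous away from $O$ and bounded above, and we normalise it so that
$$\mathbf g(x)=\log|x|+o(1)\quad\text{as }x\to0.$$
For $D=\sum m_y(y)$, the functions $\log|\theta_D(x)|$ and $\sum m_y\mathbf g(x-y)$ differ by a constant. By (2.1) this constant is zero.

Suppose that $z$ is algebraic. For $t\in T'$, put
$$h_n(t)=\begin{cases}\mathbf g(y_n)&\text{if }t=\iota((y_i)_i),\\0&\text{if }t\notin\iota(T_z).\end{cases}$$
Given $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, let $z'=\sigma z$ and define $\iota'\colon T_{z'}\to T'$ by $\iota'(\sigma y)=\sigma*\iota(y)$. Let $\phi'$ and $h_n'$ be attached to the pair $(z',\iota')$.

We have $\sigma\phi(f)=\phi'(\sigma f)$. So $\phi=\phi'$ on any $G$-stable subspace on which $\phi$ is equivariant. For $f$ in such a subspace,
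$$\sum_{t\in T'/p^nT}f(t)h_n(t)=\sum_{t\in T'/p^nT}f(t)h'_n(t). \tag{4.1}$$

## 5. The rank 0 case

### 5.1. Torsion points

Suppose that $\kappa$ is a coboundary, as it must be in rank $0$. After changing $c$ within its class, we may assume that $\kappa=0$. Then $z$ is a torsion point.

Since $V^{G_p}=0$, the embedding $\iota$ is unique. It therefore sends a sequence $(y_n)$ to its $p$-primary part in $\varprojlim E[p^\infty]=V$, and so does $\iota'$. In particular, if $w\in\Gamma\otimes\mathbb Q$ represents $z$, then $\iota((w/p^n)_n)=w$.

**Lemma 5.1.** *Let $t\in T'$ have algebraic coordinates in a basis of $\Gamma$. Let $k$ satisfy $p^{-k}t\notin T$, and put $u_n=1+p^{n-k}$. As $n\to\infty$,*
$$h_n(t)=\begin{cases}-n\log p+O(1)&\text{if }t\in w+\Gamma,\\ o(n)&\text{otherwise,}\end{cases}\qquad h_n(u_nt)=o(n).$$
*Here $\log p$ denotes the real logarithm.*

*Proof.* If $t\notin w+T$, both quantities vanish for large $n$. So let $t=w+s$ with $s\in T$. The corresponding point is $y_n=(w+s_n)/p^n$, for any $s_n\in\Gamma$ congruent to $s$ modulo $p^nT$. The case $s\in\Gamma$ is clear.

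Otherwise some coordinate $\alpha\in\mathbb Z_p$ of $s$ is algebraic and is not a rational integer. Ridout's theorem [BG, §6.2] gives
$$|\alpha-a|_p\gg_\eta(1+|a|)^{-1-\eta}\qquad(a\in\mathbb Z)$$
for every $\eta>0$. Hence $y_n$ has distance at least $p^{-o(n)}$ from $O$, and $h_n(t)=o(n)$.

The point corresponding to $u_nt$ is $y_n+\beta$, where $\beta\ne O$ is the class of $p^{-k}t$ in $V/T$. If $s\in\Gamma$, this point tends to $\beta$. If not, choose $e$ with $p^e\beta=O$. Then $p^e(y_n+\beta)=y_{n-e}$, and the previous estimate applies. ∎

*Proof of Theorem 1.3.* Let $\omega$ be a character of $\Delta$ such that $\omega\cdot\det$ is regular, and put $X^\circ=X^{\omega\cdot\det}$.

We first check (H) for $X^\circ$. The ring $\Lambda$ is Auslander regular [Ven], so $\dim\mathrm E^b(X^\circ)\le4-b$. Moreover, $\dim\mathrm E^2(X^\circ)=2$ only if $X^\circ$ has a submodule of dimension $2$, by the description of the dimension filtration in terms of double adjoints [Bj]. So regularity gives (H).

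Fix $k$ with $p^{-k}w\notin T$, and let $u_n=1+p^{n-k}$, viewed as a scalar in $G$ for large $n$. Consider the irreducible $\varrho\subset F_n$ on which $\Delta$ acts by $\omega^{-1}$ and $u_n$ acts non-trivially.

Their depth tends to infinity with $n$. Indeed, as a constituent of a permutation representation, $\varrho$ has a non-zero vector fixed by the stabiliser of some $t\in T'$. Take a basis of $T$ whose first vector spans a line containing $t$, and write
$$u_n=\operatorname{diag}(u_n,u_n^{-1})\operatorname{diag}(1,u_n^2).$$
The second factor fixes $t$, so the first acts non-trivially on $\varrho$. For any given $j$, the first factor lies in $N\cap G(j)$ once $n$ is large.

The central character of $\varrho$ has order divisible by $p^{n-O(1)}$, so $\varrho$ has $\gg p^n$ conjugates over $\mathbb Q_p$. By (3.1), its size divided by $p^n$ tends to infinity. Proposition 4.2 therefore applies for large $n$. As $\Delta$ acts on $\varrho^\vee$ by $\omega\cdot\det$, we obtain $\operatorname{Ext}^1_\Lambda(X,\varrho^\vee)=0$.

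By Proposition 4.3, the identity (4.1) holds on the sum of these $\varrho$. For large $n$, that sum contains
$$f=\sum_{a\in\Delta}\omega(a)\,(\mathbf 1_{aw}-\mathbf 1_{u_naw}).$$
Substitute this function into (4.1), divide by $-n\log p$, and apply Lemma 5.1 to both $z$ and $z'$. The vector $aw$ is rational only when $a=\pm1$. So in the limit
$$\sum_{a\in\Delta\cap\{\pm1\}}\omega(a)\bigl([az=z]-[az=z']\bigr)=0,$$
where a bracket is $1$ if the statement inside it holds and $0$ otherwise.

Since $\det(-1)=1$, the hypothesis lets us prescribe the restriction of $\omega$ to $\Delta\cap\{\pm1\}$. Summing over these restrictions leaves only the term $a=1$, and gives $z'=z$.

Thus $z$ is rational. By [Bia, Proposition 3.1], a rational point of $\mathcal X(\mathbb Z_p)_2$ is integral. So $\mathcal X(\mathbb Z_p)_\infty=\mathcal X(\mathbb Z)$, and the theorem follows because $\mathcal X(\mathbb Z_p)_1$ is finite. ∎

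### 5.2. Criteria for regularity

*Proof of Corollary 1.4.* Let $X_0$ be the compact Galois group defining $X$. It is an inverse limit of quotients of the $p$-class groups of the fields $\mathbb Q(E[p^n])$. In case (1) it is therefore finitely generated over $\mathbb Z_p$, and every character is regular.

In case (2), put $K_1=\mathbb Q(E[p])$. The group $P=\operatorname{Gal}(K/K_1)$ is pro-$p$, and the central subgroup $\Delta$ acts trivially on $H^i(P,\mathbb F_p)$. So the restriction map
$$H^1(K_1,\mathbb F_p)\to H^1(K,\mathbb F_p)^P$$
is bijective on each non-trivial $\Delta$-eigenspace. The classes that are everywhere locally trivial over $K$ correspond to the characters of $\operatorname{Gal}(H/K_1)$.

If $\omega\ne1$ does not occur in $\operatorname{Gal}(H/K_1)$, then $(X_0^\omega/p)_P=0$. By Nakayama's lemma $X^\omega=0$, so $\omega$ is regular. ∎

**Remark 5.2.** The proof passes from polynomial test functions to locally constant ones. Two-dimensional modules can obstruct this passage. Let $T^\times=T\setminus pT$ and consider the equivariant embedding
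$$\mathbb Z_p[[T^\times]][1/p]\hookrightarrow\mathbb Z_p[[T^\times]]\otimes V,\qquad\delta_t\mapsto\delta_t\otimes t.$$
Its cokernel is $\mathbb Z_p[[T^\times]][1/p](1)$, which has dimension $2$.

Every moment of degree $k\ge1$ extends to the larger module, by $\delta_t\otimes v\mapsto t^{k-1}v$. On the other hand, no non-zero map to a representation with open kernel extends. Indeed, $\delta_t\otimes t$ lies in the image of $g-1$ for every unipotent $g\ne1$ fixing $t$. To remove the hypothesis of Theorem 1.3 by this method, one would have to exclude such submodules of $X$ or use more than the metabelian quotient of $U$.

## 6. The case of positive rank

*Proof of Theorem 1.5.* We first show that $z$ is rational and that $\kappa$ is its Kummer class.

If $\kappa=0$, the proof of Theorem 1.3 applies with $X^\circ=X$ and with $\Delta$ replaced by the trivial group. The scalars $u_n$ are now taken in the quotient $\operatorname{Gal}(\mathbb Q(E[p^\infty])/\mathbb Q)$, through which $G$ acts on $F_n$. We find that $z$ is a rational torsion point.

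Suppose then that $\kappa$ is not a coboundary. The image $G_\kappa$ of $G$ in the affine group of $V$ is open. It contains the translations by $T_1=p^jT$ for some $j\ge0$. Let $F_n^{\rm new}\subset F_n$ be the subspace of functions with sum zero on every coset of $p^{n-1}T$.

Every character of $T_1$ occurring in $F_n^{\rm new}$ has order $p^{n-j}$. Its orbit under any fixed open subgroup of $\mathrm{GL}(T)$ has $\gg p^{2n}$ elements. So each irreducible $\varrho\subset F_n^{\rm new}$ has dimension $\gg p^{2n}$, and its depth tends to infinity with $n$. For large $n$, Propositions 4.2 and 4.3 therefore apply to all these $\varrho$.

*The point $z$ is algebraic.* Some $\varrho\subset F_n^{\rm new}$ has non-zero restriction to $Y_n$. The space of restrictions is a representation of the stabiliser of $\iota(T_z)$ in $G_\kappa$. This stabiliser is open, contains $T_1$, and does not depend on $n$. So the space has dimension $\gg p^{2n}$. By Proposition 4.3(2), $z$ cannot be transcendental.

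*The point $z$ is rational.* By Proposition 4.3(1), the identity (4.1) holds on $F_n^{\rm new}$. Fix $b\in\Gamma\setminus p\Gamma$. For all $t\in T'$ and all large $n$, we get
$$h_n(t)-h_n(t+p^{n-1}b)=h'_n(t)-h'_n(t+p^{n-1}b). \tag{6.1}$$
Let $w\in\mathbb C$ represent $z$, and put $t_0=\iota((w/p^n)_n)$. For $t=t_0+\gamma$ with $\gamma\in\Gamma$, the left side of (6.1) is
$$\log|w+\gamma|-n\log p-\mathbf g(b/p)+o(1),$$
where the logarithms are real.

In particular, at $t=t_0$ the right side tends to $-\infty$. Hence $t_0=\iota'((y'_n)_n)$ for some element of $T_{z'}$, and $y'_n\to O$ because $\mathbf g$ is bounded above. Since $py'_{n+1}=y'_n$, there is $w'\in\mathbb C$ with $y'_n=w'/p^n$ for all $n$.

Now (6.1) gives $|w+\gamma|=|w'+\gamma|$ for all $\gamma\in\Gamma$, so $w=w'$. Thus $(z',\iota')=(z,\iota)$ for every $\sigma$. This says that $z$ is rational and that $\iota$ is globally equivariant, so $\kappa$ is the Kummer class of $z$.

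*The point $z$ is integral.* This step applies whether or not $\kappa$ vanishes, and adapts the proof of [Bia, Proposition 3.1]. At level $2$, the classes of $c$ and of $z$ have the same image in $H^1(\mathbb Q,V)$. They therefore differ by an element
$$\prod_qq^{\beta_q}\in\mathbb Q^\times\otimes\mathbb Q_p,$$
which is locally trivial at $p$.

For $q\ne p$, the level $2$ Kummer map on $E(\mathbb Q_q)\setminus\{O\}$ is the local Néron function [BDKW, Theorem 4.1.6]. In the normalisation of [Bia, §2.1], its values are rational multiples of $\log q$, and the multiple is positive exactly at the non-integral points.

As $c$ is a Selmer class at level $2$, all the $\beta_q$ are rational. Triviality at $p$ gives $\beta_p=0$ and $\sum\beta_q\log q=0$, so all the $\beta_q$ vanish. At every $q\ne p$, the local height of $z$ thus equals that of a point of $\mathcal X(\mathbb Z_q)$. Hence $z\in\mathcal X(\mathbb Z)$. ∎

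## References

[BBD] J. S. Balakrishnan, F. Bianchi, N. Dogra, *$p$-adic elliptic polylogarithms and cubic Chabauty*, arXiv:2604.20662.

[BDKW] J. S. Balakrishnan, I. Dan-Cohen, M. Kim, S. Wewers, *A non-abelian conjecture of Tate–Shafarevich type for hyperbolic curves*, Math. Ann. 372 (2018).

[BG] E. Bombieri, W. Gubler, *Heights in Diophantine geometry*, Cambridge University Press, 2006.

[Bia] F. Bianchi, *Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture*, arXiv:1904.04622.

[Bj] J.-E. Björk, *The Auslander condition on Noetherian rings*, Lecture Notes in Math. 1404, Springer, 1989.

[CE] F. Calegari, M. Emerton, *Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms*, Ann. of Math. 170 (2009).

[CK] J. Coates, M. Kim, *Selmer varieties for curves with CM Jacobians*, Kyoto J. Math. 50 (2010).

[CM] F. Calegari, B. Mazur, *Nearly ordinary Galois deformations over arbitrary number fields*, J. Inst. Math. Jussieu 8 (2009).

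[CS] J. Coates, R. Sujatha, *Fine Selmer groups of elliptic curves over $p$-adic Lie extensions*, Math. Ann. 331 (2005).

[Kim05] M. Kim, *The motivic fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ and the theorem of Siegel*, Invent. Math. 161 (2005).

[Kim10] M. Kim, *$p$-adic $L$-functions and Selmer varieties associated to elliptic curves with complex multiplication*, Ann. of Math. 172 (2010).

[Kin] G. Kings, *Eisenstein classes, elliptic Soulé elements and the $\ell$-adic elliptic polylogarithm*, in *The Bloch–Kato conjecture for the Riemann zeta function*, Cambridge University Press, 2015.

[Laz] M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS 26 (1965).

[Nak] H. Nakamura, *On exterior Galois representations associated with open elliptic curves*, J. Math. Sci. Univ. Tokyo 2 (1995).

[OAI1] OpenAI, *Algebraic independence of $p$-adic logarithms*, preprint, 2026; as cited in *The pro-$p$ anabelian geometry of number fields with a complex prime*, arXiv:2612.29355.

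[OAI2] OpenAI, preprint on the $p$-adic Schanuel conjecture, 2026; as cited in arXiv:2612.29355.

[Rib] K. Ribet, *Kummer theory on extensions of abelian varieties by tori*, Duke Math. J. 46 (1979).

[Ser] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).

[Ven] O. Venjakob, *On the structure theory of the Iwasawa algebra of a $p$-adic Lie group*, J. Eur. Math. Soc. 4 (2002).

[Zeh] S. Zehavi, *The Chabauty–Kim dimension inequality via noncommutative Iwasawa theory*, arXiv:2611.18218.
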